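\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\title{Exact Centroid Control of Polygons from First Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Guan proved that a simple polygon can be steered exactly to any other with
the same orientation and number of vertices, through simple polygons, by
finitely many moves of single vertices toward or away from the vertex
centroid or the area centroid.  Up to translation and positive scaling, one
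direction of motion is enough.  We give a short proof of the whole theorem
that uses only first Lie brackets and assumes no result from control theory.

First brackets can fail to span, but they always do so modulo affine maps.
Since affine maps commute with the moves, full rank is needed at just one
polygon, and we find one next to a triangle.  Taylor's formula and the
implicit function theorem then give the two-sided and one-sided statements
together.
\end{abstract}

\noindent\textbf{Keywords.} Centroid moves; simple polygons; local
controllability; affine symmetry.

\section{Introduction}\label{sec:introduction}

Can a polygon be made regular if its vertices move one at a time, each toward
or away from the centroid?  This is Problem~60 of The Open Problems
Project~\cite{TOPP60}.  Guan~\cite{Guan2026} settled it and showed much more:
one may prescribe the target and keep the polygon simple on the way.  We give
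an elementary proof of that theorem.

\paragraph{Model.}
A configuration is a tuple $P=(p_1,\ldots,p_n)\in(\R^2)^n$, with $n\ge3$ and
indices taken modulo $n$.  It is a \emph{simple polygon} if its edges
$p_ip_{i+1}$ have positive length and form a simple closed curve.  Straight
angles are permitted.  Writing $a_i=\det(p_i,p_{i+1})$, the vertex centroid,
signed area and area centroid are
\begin{equation}\label{eq:centroids}
 m=\frac1n\sum_ip_i,\qquad \cA=\frac12\sum_ia_i,\qquad
 g=\frac1{6\cA}\sum_ia_i(p_i+p_{i+1}).
\end{equation}
These are smooth wherever $\cA\ne0$, even if $P$ is not simple.  We write
$\cS_n^\sigma$ for the set of simple polygons whose orientation, the sign of
$\cA$, is $\sigma$.

Throughout, $c$ is a fixed one of the two centroids $m$ and $g$.  Put
\[
 q_i=p_i-c(P),\qquad X_i(P)=\iota_i(q_i),
\]
where $\iota_i(v)\in(\R^2)^n$ has $v$ in position $i$ and zeros elsewhere.
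A \emph{move} follows $X_i$ (\emph{outward}) or $-X_i$ (\emph{inward}) for a
finite time, and an \emph{execution} consists of finitely many consecutive
moves.  For $c=m$, let $c_i$ be the mean of the vertices other than $p_i$.
In time $t$, the flow of $X_i$ slides $p_i$ along a straight segment to
$c_i+\lambda(p_i-c_i)$, where $\lambda=e^{(n-1)t/n}>0$.  Our moves are
therefore exactly the \emph{positive} vertex-centroid moves
of~\cite{Guan2026}.  A vertex at the centroid cannot move.

\paragraph{Results.}
We prove the following statement, which is Theorem~1 of~\cite{Guan2026}.

\begin{theorem}[Guan]\label{thm:polygons}
Fix either centroid.  For simple labeled $n$-gons $P$ and $Q$, these
conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The orientations of $P$ and $Q$ agree.
\item Some execution leads from $P$ to $Q$ through simple polygons.
\item Some inward-only execution, and also some outward-only execution, leads
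      from $P$ through simple polygons to a translated, positively scaled
      copy of $Q$.
\end{enumerate}
\end{theorem}

The same proof recovers Guan's answer to Problem~60 for noncollinear inputs,
which need not be simple.

\begin{corollary}[Regularization]\label{cor:topp}
Inward vertex-centroid moves can turn any noncollinear configuration into a
regular polygon, and so can outward ones.
\end{corollary}

\paragraph{Approach.}
Fields that sum to zero, and that span together with their first brackets,
give exact control in forward time (Section~\ref{sec:criterion}).  The $X_i$
alone do not meet this rank condition everywhere: for $c=m$ it fails at a
square~\cite[Appendix~B]{Guan2026}.  It does hold everywhere once affine
motions are added, and it holds without them at one polygon $T$
(Section~\ref{sec:rank}).  Affine motions can be deleted from a path at the
price of an affine change of its endpoint.  We can therefore go from $P$ to
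an affine image of $T$, then to another affine image of $T$, and then to $Q$
(Section~\ref{sec:classes}).

\paragraph{Related work.}
The proof in~\cite{Guan2026} determines the span of all iterated brackets at
every polygon, using an auxiliary matrix Lie algebra and the irreducibility
of the rotation action on traceless symmetric matrices.  It obtains~(ii) from
the orbit theorem~\cite{Sussmann1973}.  For~(iii) it passes to a sphere of
shapes, combines Lie--Trotter approximation with Krener's accessibility
argument~\cite{Krener1974}, and lifts the resulting path.  None of these
steps is needed here.

We do take four ingredients from~\cite{Guan2026}, and prove each below: the
bracket relations~\eqref{eq:normal}, the covariance identity behind
Lemma~\ref{lem:covariance} (related to work of
Izmestiev~\cite{Izmestiev}), the observation that $\sum_iX_i$ is a dilation,
and the ear induction of Lemma~\ref{lem:space}.  Lemma~\ref{lem:criterion} is
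essentially the first-bracket case of \cite[Lemma~5]{Guan2026}.  Criteria of
this kind, and the use of symmetry to cancel unwanted brackets, go back at
least to Sussmann~\cite{Sussmann1978,Sussmann1987}.  Treating a symmetric
system first modulo its group and then along one fiber is also a familiar
device; see, for example, \cite[Proposition~5]{DathJouan}.  Our contribution
is to apply it to the affine group by means of Lemmas~\ref{lem:affine}
and~\ref{lem:triangle}.

\section{A first-bracket criterion for exact control}\label{sec:criterion}

Let $Y_1,\ldots,Y_k$ be smooth vector fields on an open set
$\Omega\subseteq\R^N$, and put $[Y_i,Y_j]=DY_j\,Y_i-DY_i\,Y_j$.  The family
has \emph{full rank} at $x$ if the vectors $Y_i(x)$ and $[Y_i,Y_j](x)$ span
$\R^N$.  A \emph{word} is a path in $\Omega$ made of finitely many
forward-time flow segments of the $Y_i$.

\begin{lemma}[Zero-sum criterion]\label{lem:criterion}
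Suppose that $\sum_iY_i=0$ on $\Omega$, and that the family has full rank at
each point of a connected set $C\subseteq\Omega$.  Then a word leads from any
point of $C$ to any other.  (The word may leave $C$.)
\end{lemma}

\begin{proof}
Fix $x\in C$.  Start at a point $z$ near $x$ and follow $Y_1,\ldots,Y_k$ in
turn, each for time $s$.  By Taylor's formula, the endpoint is
\[
 z+s\sum_iY_i+s^2\Bigl(\frac12\sum_iDY_i\,Y_i+\sum_{i<j}DY_j\,Y_i\Bigr)+O(s^3)
 =z+\frac{s^2}2\sum_{i<j}[Y_i,Y_j]+O(s^3).
\]
Here all fields are evaluated at $z$, and we used $\sum_iY_i=0$ and
$\sum_{i,j}DY_j\,Y_i=0$.  Each ordering of the fields gives such a formula.
Reversing the ordering negates the coefficient of $s^2$, and exchanging two
consecutive fields $Y_i,Y_j$ changes it by $\pm[Y_i,Y_j]$.

Take these $k!$ endpoint maps, together with the $k$ maps that follow a single
$Y_i$ for time $s^2$, and list them as
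\[
 F_\alpha^s(z)=z+s^2V_\alpha(z)+O(s^3),\qquad \alpha=1,\ldots,r.
\]
Each is smooth in $(s,z)$ near $(0,x)$ and is realized by a word when $s>0$.
The vectors $V_\alpha(x)$ sum to zero.  They also span $\R^N$, since their
span contains every $Y_i(x)$ and every $[Y_i,Y_j](x)$.

For $t$ near $0$ and $u$ near $\one=(1,\ldots,1)\in\R^r$, Taylor's formula
with integral remainder gives a smooth map $\Psi$ such that
\[
 F_r^{tu_r}\circ\cdots\circ F_1^{tu_1}(x)=x+t^2\Psi(t,u),\qquad
 \Psi(0,u)=\sum_\alpha u_\alpha^2V_\alpha(x).
\]
Thus $\Psi(0,\one)=0$ and $D_u\Psi(0,\one)$ is surjective.  By the implicit
function theorem there is $\delta>0$ such that, whenever $|t|,|v|<\delta$,
the equation $\Psi(t,u)=v$ has a solution with all $u_\alpha>0$.  Fixing one
$t\in(0,\delta)$, we see that words lead from $x$ to every point within
distance $t^2\delta$.

Applying this to the fields $-Y_i$ and reversing time shows that words also
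lead to $x$ from all nearby points.  Mutual reachability is therefore an
equivalence relation on $C$ with relatively open classes.  Since $C$ is
connected, it has a single class.
\end{proof}

\section{Covariance and rank}\label{sec:rank}

Let $d_i=Dc_P[X_i(P)]$ be the derivative of the centroid along $X_i$.
Differentiating $X_j=\iota_j(p_j-c)$ gives
$[X_i,X_j]=\iota_i(d_j)-\iota_j(d_i)$.  Hence
$\ell=(\ell_1,\ldots,\ell_n)\in(\R^2)^n$ is orthogonal to all $X_i(P)$ and
$[X_i,X_j](P)$ exactly when
\begin{equation}\label{eq:normal}
 \ell_i\cdot q_i=0,\qquad \ell_i\cdot d_j=\ell_j\cdot d_i
 \qquad\text{for all }i,j.
\end{equation}

\begin{lemma}[Positive covariance]\label{lem:covariance}
Let $P$ be simple; if $c=m$, it suffices that $P$ be noncollinear.  Then
$\sum_j(y\cdot q_j)(y\cdot d_j)>0$ for every nonzero $y\in\R^2$.
\end{lemma}

\begin{proof}
Put $s_j=y\cdot q_j$.  If $c=m$, then $d_j=q_j/n$, so the sum is
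$\frac1n\sum_js_j^2>0$.

If $c=g$, place the origin at $g(P)$.  Along the velocity $\sum_js_jX_j(P)$
we have $\dot p_j=s_jp_j$, $\dot a_j=(s_j+s_{j+1})a_j$ and
$\dot g=\sum_js_jd_j$.  Differentiate the formula for $6\cA g$
in~\eqref{eq:centroids} and take the scalar product with $y$:
\[
 6\cA\sum_js_j\,(y\cdot d_j)=2\sum_ja_j\bigl(s_j^2+s_js_{j+1}+s_{j+1}^2\bigr).
\]
The signed integral of $(y\cdot x)^2$ over the triangle $0\,p_jp_{j+1}$ is
$a_j(s_j^2+s_js_{j+1}+s_{j+1}^2)/12$.  These signed triangles add up to the
region $K$ enclosed by $P$, taken with the sign of $\cA$.  The sum in the
lemma therefore equals $4|\cA|^{-1}\int_K(y\cdot x)^2\,dx>0$.
\end{proof}

An \emph{affine field} is a vector field $P\mapsto(f(p_1),\ldots,f(p_n))$,
where $f:\R^2\to\R^2$ is an affine map, possibly singular.  Fix a basis
$Z_1,\ldots,Z_6$ of the space of affine fields.

\begin{lemma}[Rank modulo affine maps]\label{lem:affine}
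At every $P$ as in Lemma~\ref{lem:covariance}, the fields $X_i$, $[X_i,X_j]$
and $Z_1,\ldots,Z_6$ span $(\R^2)^n$.
\end{lemma}

\begin{proof}
Let $\ell$ be orthogonal to all of them at $P$, and fix $i$.  The map
$f(x)=\bigl(\ell_i\cdot(x-c(P))\bigr)d_i$ is affine in $x$, so
by~\eqref{eq:normal},
\[
 0=\sum_j\ell_j\cdot f(p_j)=\sum_j(\ell_i\cdot q_j)(\ell_j\cdot d_i)
  =\sum_j(\ell_i\cdot q_j)(\ell_i\cdot d_j).
\]
Lemma~\ref{lem:covariance} gives $\ell_i=0$.
\end{proof}

\begin{lemma}[One polygon of full rank]\label{lem:triangle}
For each orientation $\sigma$, the family $X_1,\ldots,X_n$ has full rank at
some strictly convex polygon $T\in\cS_n^\sigma$.
\end{lemma}

\begin{proof}
Take a triangle $p_1p_2p_3$ of orientation $\sigma$ and let
$T_0=(p_1,p_2,p_3,\ldots,p_3)$.  The fields are smooth near $T_0$, because
$\cA(T_0)\ne0$.  Spreading the repeated vertices in order along the
circumcircle gives strictly convex polygons arbitrarily close to $T_0$.  Full
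rank is an open condition, so it is enough to verify it at $T_0$.

On the subspace $p_3=\cdots=p_n$, the formulas~\eqref{eq:centroids} reduce to
$c=w_1p_1+w_2p_2+w_3p_3$, with $w=(1,1,n-2)/n$ for $m$ and $w=(1,1,1)/3$ for
$g$.  The fields $X_1$, $X_2$ and $X_3+\cdots+X_n$ are tangent to this
subspace.  Hence, at $T_0$,
\[
 d_1=w_1q_1,\qquad d_2=w_2q_2,\qquad d_*:=d_3+\cdots+d_n=w_3q_3.
\]
These three vectors sum to zero, and $d_1,d_2$ form a basis of $\R^2$ because
$c$ is interior to the triangle.

Let $\ell$ satisfy~\eqref{eq:normal}, and put $\ell_*=\ell_3+\cdots+\ell_n$.
The $3\times3$ matrix $(\ell_a\cdot d_b)_{a,b\in\{1,2,*\}}$ is symmetric, with
zero diagonal and zero row sums.  Any two of its three entries above the
diagonal thus sum to zero, so the matrix vanishes.  This gives
$\ell_1=\ell_2=0$.  Now~\eqref{eq:normal} yields
$\ell_i\cdot d_1=\ell_i\cdot d_2=0$ for every $i$, so $\ell=0$.
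\end{proof}

\section{Reachability classes}\label{sec:classes}

Let $G$ be the path-connected group of orientation-preserving affine
bijections of the plane, acting on all vertices at once.  Let $H\subset G$ be
the subgroup of maps $x\mapsto ax+b$ with $a>0$.

\begin{lemma}[Polygon space]\label{lem:space}
The set $\cS_n^\sigma$ is open and path connected.
\end{lemma}

\begin{proof}
A configuration is simple exactly when nonadjacent edges are disjoint and no
vertex lies on a nonincident edge.  These conditions are open, as is the
condition $\sigma\cA>0$.

For connectivity we use induction on $n$.  The set $\cS_3^\sigma$ is a single
$G$-orbit.  For $n\ge4$, let $M_i\subset\cS_n^\sigma$ consist of the polygons
with $p_i=(p_{i-1}+p_{i+1})/2$.  Forgetting $p_i$ is a homeomorphism from
$M_i$ onto $\cS_{n-1}^\sigma$, so $M_i$ is path connected.  Call $p_i$ an
\emph{ear} if the closed triangle $p_{i-1}p_ip_{i+1}$ is nondegenerate and
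meets the edges not incident to $p_i$ only at $p_{i\pm1}$.  Sliding an ear
straight to the midpoint of its neighbors is a path in $\cS_n^\sigma$ ending
in $M_i$.

By Meisters' theorem~\cite{Meisters1975}, a simple polygon with at least four
vertices, no three collinear, has an ear.  So every polygon in
$\cS_n^\sigma$ can be joined to some $M_i$, by a small perturbation followed
by such a slide.  A fixed regular polygon of orientation $\sigma$ can be
joined to every $M_i$, since all its vertices are ears.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
Orientation is constant along paths of simple polygons and is preserved by
$H$, so each of (ii) and (iii) implies~(i).

Conversely, let $P,Q\in\Omega:=\cS_n^\sigma$, and fix a direction
$\varepsilon\in\{1,-1\}$.  Each $A\in G$ preserves $\Omega$ and satisfies
$c(AR)=Ac(R)$ for $R\in\Omega$, so it carries every $X_i$ to itself.  In
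particular, it takes moves to moves in the same direction.  It also follows
that $X_1,\ldots,X_n$ have full rank on the whole connected set $C=G\cdot T$,
where $T$ is given by Lemma~\ref{lem:triangle}.

\emph{Auxiliary motions.}  Put $X_0=-\sum_{i=1}^nX_i$.  Scaling a polygon
about its centroid fixes the centroid, so the trajectories of $X_0$ are
$p_i(t)=c+e^{-t}q_i$, with $c$ and $q_i$ taken at time zero.  Thus a flow
segment of $\pm X_0$ leads from a polygon $R$ to $AR$ for some $A\in H$.  A
flow segment of $\pm Z_j$ does the same for some $A\in G$.  Given a word made
of moves and such auxiliary segments, delete the last auxiliary segment and
apply $A^{-1}$ to the moves after it.  Repeating this produces an execution
in $\Omega$ with the same start and the same directions of moves.  Its
endpoint differs from the original one by an element of $G$, and by an
element of $H$ if no $Z_j$ was used.

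\emph{Entering and leaving $C$.}  The family
\[
 \varepsilon X_0,\ \varepsilon X_1,\ \ldots,\ \varepsilon X_n,\
 \pm Z_1,\ \ldots,\ \pm Z_6
\]
sums to zero and has full rank throughout $\Omega$ by
Lemma~\ref{lem:affine}.  Lemmas~\ref{lem:criterion} and~\ref{lem:space} give
a word from $P$ to $T$.  Deleting its auxiliary segments leaves an execution
in direction $\varepsilon$ from $P$ to some $P'\in C$.  Doing the same for $Q$
and $-\varepsilon$, and reversing time, gives an execution $\gamma$ in
direction $\varepsilon$ from some $Q'\in C$ to $Q$.

\emph{Joining points of $C$.}  Both families
\[
 \pm X_1,\ \ldots,\ \pm X_n\qquad\text{and}\qquad
 \varepsilon X_0,\ \varepsilon X_1,\ \ldots,\ \varepsilon X_n
\]
sum to zero on $\Omega$ and have full rank on $C$, so
Lemma~\ref{lem:criterion} gives a word from $P'$ to $Q'$ in each.  The first
word is already an execution, and following it by $\gamma$ proves~(ii).  After
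deletion, the second becomes an execution in direction $\varepsilon$ from
$P'$ to $hQ'$ for some $h\in H$.  Following it by $h\gamma$ we arrive at $hQ$,
which proves~(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:topp}]
Choose three noncollinear vertices of the input $P$.  Let $\Omega$ be the set
of configurations in which the vertices with these labels form a triangle
oriented as in $P$.  This set is open and $G$-invariant, and it is connected,
being homeomorphic to $G\times\R^{2(n-3)}$.  It contains all strictly convex
polygons of one orientation, among them a polygon $T$ from
Lemma~\ref{lem:triangle} and a regular polygon $Q$.  For $c=m$,
Lemma~\ref{lem:affine} holds throughout $\Omega$, so the proof of~(iii)
applies unchanged.
\end{proof}

\section{Discussion}\label{sec:discussion}

The argument never locates the polygons at which first brackets fail to span,
and never supplies the missing directions there.  Affine symmetry moves the
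rank question to a polygon of our choosing.  Because only first brackets
remain, a second-order expansion is enough for exact control, even in one
direction.

Lemma~\ref{lem:triangle} is specific to the plane.  For a simplex in $\R^d$,
the fields and their first brackets span at most $\binom{d+2}2$ of the
$d(d+1)$ dimensions, which is too few when $d\ge3$.  We have not reproved the
further results of~\cite{Guan2026} on higher dimensions, general equivariant
centers and move counts.

\begin{thebibliography}{9}

\bibitem{DathJouan}
M.~Dath and P.~Jouan,
\emph{Controllability of linear systems on generalized Heisenberg groups},
arXiv:1510.04224, 2015.

\bibitem{TOPP60}
E.~D. Demaine, J.~S.~B. Mitchell and J.~O'Rourke (eds.),
\emph{The Open Problems Project}, Problem~60.

\bibitem{Guan2026}
Y.~Guan,
\emph{Exact reachability under vertex- and area-centroid control},
arXiv:2607.22981, 2026.

\bibitem{Izmestiev}
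I.~Izmestiev,
\emph{Fitting centroids by a projective transformation},
arXiv:1409.6176, 2014.

\bibitem{Krener1974}
A.~J. Krener,
\emph{A generalization of Chow's theorem and the bang-bang theorem to
nonlinear control problems},
SIAM J. Control 12 (1974), 43--52.

\bibitem{Meisters1975}
G.~H. Meisters,
\emph{Polygons have ears},
Amer. Math. Monthly 82 (1975), 648--651.

\bibitem{Sussmann1973}
H.~J. Sussmann,
\emph{Orbits of families of vector fields and integrability of distributions},
Trans. Amer. Math. Soc. 180 (1973), 171--188.

\bibitem{Sussmann1978}
H.~J. Sussmann,
\emph{A sufficient condition for local controllability},
SIAM J. Control Optim. 16 (1978), 790--802.

\bibitem{Sussmann1987}
H.~J. Sussmann,
\emph{A general theorem on local controllability},
SIAM J. Control Optim. 25 (1987), 158--194.

\end{thebibliography}

\end{document}
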